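# Single Neutral Heavy Lepton Production of Any Flavour at $e^+e^-$ and $\mu^+\mu^-$ Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dirac neutral heavy lepton that does not mix with the beam flavour is produced with a neutrino at a rate that falls as $1/s$. We calculate analytically all of its gauge boson fusion channels, at tree level and leading power in $M_W^2/M_N^2$, keeping the light lepton masses and the non-logarithmic terms. Photon–$W$ fusion dominates and grows with energy. For $M_N=1$ TeV at a 10 TeV muon collider the total is 98 fb per unit electron mixing and 78 fb per unit tau mixing. The first number is 200 times the two-body rate and almost nine times the rate of the channels used in the existing Dirac analysis. Under the basic selection of that analysis the signal rises fivefold at unchanged background. We also obtain discovery limits on the total mixing that hold for every flavour pattern.

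## 1. Introduction and Model

Kalyniak and Melo [1] studied single production of neutral heavy leptons (NHL's) in a model with three massless neutrinos $\nu_i$ and three Dirac states $N_a$ of mass $M_N$. The weak eigenstates and the mixing parameters are

$$\nu_l=\sum_i (K_L)_{li}\,\nu_{iL}+\sum_a (K_H)_{la}\,N_{aL},\qquad ll_{mix}=\sum_a|(K_H)_{la}|^2 .$$

We work to first order in the $ll_{mix}$. The light neutrinos can then be labelled by flavour, and different flavours do not interfere. The rate, summed over $N_a$ and $\bar N_a$, is

$$\sigma=\sum_{l=e,\mu,\tau} ll_{mix}\,\sigma_l .\tag{1}$$

Let $b$ be the beam flavour and $\chi=M_N^2/s$. At high energy the two-body process of Ref. [1] gives

$$\sigma_b=\sigma_0(1-\chi),\qquad \sigma_0=\frac{G_F^2M_W^2}{\pi}=109\ {\rm pb}.\tag{2}$$

For $l\ne b$ it gives only the $s$-channel term

$$\sigma_s=\frac{g_Z^4(g_-^2+g_+^2)}{192\pi s}(1-\chi)^2(2+\chi).\tag{3}$$

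Here $g_Z=g/c_W$, $g_-=s_W^2-\frac12$ and $g_+=s_W^2$. (Ref. [1] prints $c_W^2$ in place of $c_W^4$ in this term.)

Equation (2) led to the limits near $10^{-6}$ of Ref. [1]. Simulations have since reached $10^{-6}$ to $10^{-7}$ [2,3], and we do not improve on them for the beam flavour. Our subject is the other two flavours, which at every machine include the tau. On the basis of Eq. (3) such an NHL was judged unobservable at CLIC [4].

Li, Liu and Lyu [2] added $WW$ and $ZZ$ fusion. The subprocess $\gamma W\to Nl$ is also known, from hadron colliders [5] and from numerical work at $\sqrt s\le500$ GeV [6]. It has been used in Majorana searches at $e\gamma$ [7] and muon [8] colliders, which cut away the region where $l$ follows the beam. In that region a sea lepton of the beam [9] is absorbed resonantly, a mechanism familiar from leptoquark production [10].

We derive the inclusive fusion cross section, with this region included, as a double integral of logarithms and one dilogarithm. To our knowledge this has not been done before.

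## 2. Single Neutral Heavy Lepton Production by Fusion

For $M_N\gg M_W$ the leading interaction of the NHL is with the Goldstone bosons:

$$\mathcal L=-Y_{la}\,\bar N_aP_L\,(\nu_l\,\phi^0-l\,\phi^+)+h.c.,\qquad |Y_{la}|^2=\frac{g^2M_N^2}{2M_W^2}\,|(K_H)_{la}|^2 .\tag{4}$$

Let the positive beam supply a Goldstone boson of momentum $k$. Let the negative beam, of momentum $p_1$ and helicity $c=\mp$, supply a gauge boson of momentum $q$. Define

$$Q^2=-q^2,\quad S=2k\cdot q,\quad y=\frac{k\cdot q}{k\cdot p_1},\quad z=\frac{M_N^2}{S},\quad \rho=\frac{Q^2}{S}.$$

A bar on a fraction denotes its complement, as in $\bar z=1-z$. We also write

$$\langle f\rangle=\int_0^1\frac{dy}{y}\int_0^1dz\;\theta(yz-\chi)\Big(1-\frac{\chi}{yz}\Big)f .$$

For $l\neq b$, the fusion cross section including the conjugate processes is

$$\boxed{\;\sigma_l^{\rm fus}=\frac{\sigma_0}{64\pi^4}\sum_{\rm channels}w\sum_{c}\Big\langle\int^{\bar zS}\!dQ^2\,Q^2\,\Pi_c^2\,\big[h_c+\bar y^2h_{-c}+2\bar y\,h_0\big]\Big\rangle\;}\tag{5}$$

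The channels are listed in Table 1 and the functions $h$ are given in Eq. (9). The $Q^2$ integral is done in Eqs. (10)–(14). The result holds at tree level, away from threshold, up to relative corrections of order $M_W^2/M_N^2$ times logarithms.

**Table 1.** Fusion channels. Here $\kappa=2(g_-^2+g_+^2)/c_W^2$. In the last two rows $h_-$ and $h_+$ are interchanged.

| Channel | $w$ | $\Pi_c$ |
|---|---|---|
| $(\gamma,Z)\,\phi^+\to Nl^+$ | 1 | $e^2/Q^2+g_Z^2g_cg_-/(Q^2+M_Z^2)$ |
| $W^-\phi^+\to N\bar\nu$ | 1 | $\frac12g^2\delta_{c,-}/(Q^2+M_W^2)$ |
| $Z\phi^0\to N\bar\nu$ | $\kappa/2$ | $\frac12g_Z^2g_c/(Q^2+M_Z^2)$ |
| $Z\phi^{0*}\to\bar N\nu$ | $\kappa/2$ | $\frac12g_Z^2g_c/(Q^2+M_Z^2)$ |
| $W^-\phi^{0*}\to\bar Nl^-$ | $\kappa/2$ | $\frac12g^2\delta_{c,-}/(Q^2+M_W^2)$ |

**Which amplitudes contribute.** An amplitude with an incoming Goldstone boson is proportional to $Y$. It exceeds an amplitude with only transverse bosons by $M_N/M_W$. Two Higgs doublets and one lepton doublet cannot form a weak singlet, so the fusion of two Goldstone bosons needs a vacuum insertion and is suppressed. At leading power exactly one beam therefore supplies a Goldstone boson.

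Some final states can be reached with the roles of the beams exchanged. The two amplitudes overlap when both virtualities are of order $M_W^2$ and the associated lepton is at a wide angle. There, transverse emission is odd in the emitted transverse momentum and Goldstone emission is even. The interference then vanishes on azimuthal integration, and the two assignments add. They are equal by CP.

**Fluxes.** For a massless target, the usual decomposition of deep inelastic scattering into boson helicities is

$$d\sigma=\frac{1}{8\pi^2}\frac{dy}{y}\,Q^2dQ^2\,\Pi_c^2\,\big[\hat\sigma_c+\bar y^2\hat\sigma_{-c}+2\bar y\,\hat\sigma_0\big],\tag{6}$$

where all gauge couplings are contained in $\Pi_c$.

Apply the longitudinal term to the other beam, with momentum fraction $x$ and virtuality $Q'^2\ll M_N^2$. The Ward identity replaces $\hat\sigma_0$ by $M_V^2/Q'^2$ times the Goldstone cross section, and $\int_0^\infty dQ'^2M_V^2/(Q'^2+M_V^2)^2=1$. Averaging over the beam helicity gives the known longitudinal flux [11],

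$$f_{\phi^+}(x)=\frac{g^2}{16\pi^2}\frac{1-x}{x}.\tag{7}$$

The longitudinal $Z$ flux is $\kappa f_{\phi^+}$, shared equally by $\phi^0$ and $\phi^{0*}$. As a check, folding Eq. (7) with $\sigma(l\phi\to N)=\frac\pi2|Y|^2\delta(\hat s-M_N^2)$ and adding the conjugate process reproduces Eq. (2).

**The subprocess.** For $l\ne b$ the beam lepton couples only through the exchanged gauge boson. That boson is absorbed either by the Goldstone boson or on the line of the associated lepton. Since $N$ is a singlet, gauge invariance fixes the relative coupling, and one current describes every row of Table 1.

Let $p$ and $r$ be the momenta of $N$ and of the associated lepton. With $j=q-r=p-k$, $t=j^2$ and $\hat s=(k+q)^2$, the current is

$$A^\mu=\bar u(p)P_L\Big[\frac{(2k+q)^\mu}{\hat s}-\frac{\not j\,\gamma^\mu}{t}\Big]v(r),\qquad q\cdot A=0 .$$

Put $a=k\cdot p/k\cdot q$ and $\zeta=a-z=-t/S$. The two-body phase space is $d\zeta/8\pi$, with $z\rho/\bar\rho<\zeta<\bar z$.

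Only the second term of $A^\mu$ contributes for transverse polarizations. Its square involves $\not j\not p\not j=\not V$, where $V=M_N^2j-tk$. Decompose vectors along $k$ and the null vector $n=q+\rho k$:

$$r_n=\bar a,\quad r_k=\zeta-a\rho,\quad V_n=Sza,\quad V_k=S(\bar z\zeta-z\bar a\rho).$$

The chiral trace then gives $2SV_nr_k/t^2$ for helicity $-$ and $2SV_kr_n/t^2$ for helicity $+$.

For the longitudinal polarization, current conservation allows $\epsilon_0\to2Qk/S$, and the traces follow from $\not p\not j\not k=M_N^2\not k$. Summed over fermion spins,

$$\tfrac12|A_-|^2=\frac{za(\zeta-a\rho)}{\zeta^2},\qquad \tfrac12|A_+|^2=\frac{\bar a(\bar z\zeta-z\bar a\rho)}{\zeta^2},$$

$$\tfrac12|A_0|^2=\frac{\rho(\bar z-\rho)}{2\bar\rho^2}+\frac{2\rho z\bar a}{\bar\rho\,\zeta}+\frac{2\rho za\bar a}{\zeta^2}.\tag{8}$$

Hence $\hat\sigma_c=|Y|^2h_c/(8\pi S)$ with $h_c=\int d\zeta\,\frac12|A_c|^2$. In terms of $\Lambda=\ln[\bar z\bar\rho/(z\rho)]$ and $\Delta=(\bar z-\rho)/\bar\rho$,

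$$\begin{aligned}
h_-&=z^2(1-2\rho)\Lambda+z(1-2z)(1-\rho/\bar z),\\
h_+&=(\bar z^2+2z\bar z\rho)\Lambda-(\bar z+z\rho)\Delta-\bar z(\bar z-\rho),\\
h_0&=\frac{\rho\Delta^2}{2\bar\rho}+\frac{2\rho z}{\bar\rho}(\bar z\Lambda-\Delta)+2\rho z\big[(1-2z)\Lambda-\Delta\big]+2z(\bar z-\rho).
\end{aligned}\tag{9}$$

Now fold Eq. (6) with Eq. (7), using $x=\chi/(yz)$. The helicity average gives a factor $\frac12$ and the conjugate process a factor 2. The prefactor is

$$\frac{g^2|Y|^2}{1024\pi^5M_N^2}=\frac{\sigma_0}{64\pi^4}\,|(K_H)_{la}|^2,$$

which establishes Eq. (5).

**The virtuality integral.** Define $H_c=\int_{\rho_0}^{\bar z}h_c\,d\rho/\rho$ and drop terms that vanish as $\rho_0\to0$. Let

$$\lambda=\ln\frac{\bar z}{z\rho_0},\qquad D=\tfrac12\ln^2z+{\rm Li}_2(\bar z).$$

The only integrals with a logarithmic integrand are

$$\int\Lambda\,\frac{d\rho}{\rho}=\tfrac12\lambda^2-D,\qquad\int\Lambda\,d\rho=-\ln z,\qquad\int\Lambda\,\frac{d\rho}{\bar\rho}=D.$$

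They give

$$\begin{aligned}
H_-&=z^2(\tfrac12\lambda^2-D)+z(1-2z)(\lambda-1)+z\ln z,\\
H_+&=\bar z^2(\tfrac12\lambda^2-D-2\lambda+1)-z\bar z-(1+\bar z)\ln z,\\
H_0&=2z\bar z(\lambda-1+D)+(2z-\tfrac12)\ln z-\tfrac14\bar z(3-z).
\end{aligned}\tag{10}$$

Each term of $Q^4\Pi_c^2$ that contains a massive propagator is a constant times a function $G(Q^2)$ rising from 0 to 1. Integration by parts gives $\int G\,h\,dQ^2/Q^2=\int H\,dG$.

Since $H$ is quadratic in $\lambda$, only the mean and variance of $\ln(Q^2/M_V^2)$ under $dG$ are needed. They are $(1,\ \pi^2/3-1)$ for $G=Q^4/(Q^2+M_V^2)^2$ and $(0,\ \pi^2/3)$ for $G=Q^2/(Q^2+M_V^2)$. With $\lambda_V=\ln[M_N^2\bar z/(z^2M_V^2)]$, the integral is therefore obtained from Eq. (10) by substituting

$$\begin{aligned}
\lambda&\to\lambda_V-1,& \lambda^2&\to(\lambda_V-1)^2+\tfrac{\pi^2}{3}-1&&\text{(pure $W$ or $Z$ exchange)},\\
\lambda&\to\lambda_Z,& \lambda^2&\to\lambda_Z^2+\tfrac{\pi^2}{3}&&\text{($\gamma$–$Z$ interference)}.
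\end{aligned}\tag{11}$$

**The photon term.** The beam mass sets the lower limit $Q_0^2=m_b^2y^2/\bar y$. It also changes the transverse flux factor $1+\bar y^2$ to $1+\bar y^2-2\bar yQ_0^2/Q^2$ [12]. Write

$$H_T=H_-+H_+,\qquad P=z^2+\bar z^2,\qquad c_T=-2+5z-4z^2 .$$

At small $\rho$, Eq. (9) gives $h_T\equiv h_-+h_+=P\Lambda+c_T$.

Suppose first that $m_l$ is negligible compared with $Q_0$. This applies to electrons at a muon collider for $\chi\gtrsim0.01$. Then

$$\sigma_l^\gamma=\sigma_0\Big(\frac{\alpha}{2\pi}\Big)^2\Big\langle(1+\bar y^2)H_T(\lambda_0)+4\bar yH_0(\lambda_0)-2\bar y\big[P(\lambda_0-1)+c_T\big]\Big\rangle,\tag{12}$$

where $\lambda_0=\ln[M_N^2\bar y\bar z/(m_b^2y^2z^2)]$.

A mass $m_l$ matters only at small relative transverse momentum $r_\perp$. There the amplitudes reduce to the standard photon wave functions [13]. With $\varepsilon^2=m_l^2+z\bar zQ^2$,

$$dh_T=\frac{Pr_\perp^2+m_l^2}{(r_\perp^2+\varepsilon^2)^2}\,dr_\perp^2,\qquad dh_0=\frac{2z^2\bar z^2Q^2}{(r_\perp^2+\varepsilon^2)^2}\,dr_\perp^2 .\tag{13}$$

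For $m_l=0$ these agree with the limit $\zeta,\rho\ll1$ of Eq. (8). The mass therefore shifts $h_T$ by $-P\ln[\varepsilon^2/(z\bar zQ^2)]+m_l^2/\varepsilon^2$, and $h_0$ by $-2z\bar z\,m_l^2/\varepsilon^2$.

For $m_l\gg m_b$, put $\lambda_l=\ln[M_N^2\bar z^2/(z\,m_l^2)]$ and $\delta=\lambda_0-\lambda_l$. Integrated over $dQ^2/Q^2$, the two shifts become $-P(\delta^2/2+\pi^2/6)+\delta$ and $-2z\bar z\,\delta$. Thus

$$\begin{aligned}
\sigma_l^\gamma=\sigma_0\Big(\frac{\alpha}{2\pi}\Big)^2\Big\langle&\big[(1+\bar y^2)\delta-2\bar y\big](P\lambda_l+c_T+1)\\
&+(1+\bar y^2)\Big[H_T(\lambda_l)-\frac{\pi^2}{6}P\Big]+4\bar yH_0(\lambda_l)\Big\rangle .
\end{aligned}\tag{14}$$

Equations (12) and (14) are polynomials in $L_f=\ln(M_N^2/m_f^2)$ and $R=\ln(m_l^2/m_b^2)$. In units of $\sigma_0(\alpha/2\pi)^2=0.147$ fb they read, respectively,

$$AL_b^2+BL_b+C,\qquad\qquad AL_l(L_l+2R)+BL_l+ER+C' .$$

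The leading coefficient $A=\frac12\langle(1+\bar y^2)P\rangle$ is elementary:

$$2A=\chi\ln^2\chi-\big(\tfrac43+\chi-\chi^2\big)\ln\chi-\tfrac{34}{9}+6\chi-2\chi^2-\tfrac29\chi^3 .\tag{15}$$

Table 2 gives the others. All integrals in this paper were evaluated by hand, the $z$ integral by the trapezoidal rule with unit step in $\ln(z/\bar z)$. For the entries of Table 2 this rule reproduces Eq. (15) to 0.3%.

**Table 2.** Coefficients of the photon term.

| $\chi$ | $A$ | $B$ | $C$ | $E$ | $C'$ |
|---|---|---|---|---|---|
| 0.01 | 1.340 | 5.56 | 20.4 | −4.70 | −16.7 |
| 0.04 | 0.644 | 0.23 | 5.3 | −2.81 | −5.0 |
| 1/9 | 0.273 | −0.81 | 2.4 | −1.48 | −0.4 |
| 0.25 | 0.0913 | −0.57 | 1.4 | −0.62 | 0.7 |

At fixed $M_N$ and large $s$, the term $-2\ln y$ in $\delta$ dominates Eq. (14). Since $\int_0^1dz\,(P\lambda_l+c_T+1)=\frac23L_l-\frac59$, we find

$$\sigma_l^\gamma\simeq\sigma_0\Big(\frac{\alpha}{2\pi}\Big)^2\Big(\frac43L_l-\frac{10}{9}\Big)\ln^2\frac{s}{M_N^2}.\tag{16}$$

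The rate for a non-beam flavour thus grows with energy, whereas Eq. (3) falls.

## 3. Signatures and Results

We use $M_W=80.37$ GeV, $M_Z=91.19$ GeV, $c_W=M_W/M_Z$, $g^2=4\sqrt2G_FM_W^2$ and $\alpha=1/137.04$. The branching ratio for $N\to lW$ is $\frac12$.

Ref. [2] provides an independent test. It quotes simulated four-body $WW$ fusion rates, including this branching ratio and a mild cut on the decay lepton. Table 3 compares them with the second channel of Table 1, computed without the cut. They agree to about 10% over nearly three orders of magnitude. The same functions $H_c$ determine the photon term.

**Table 3.** $WW$ fusion times branching ratio, in fb per unit mixing.

| $\sqrt s$, $M_N$ (TeV) | 3, 1 | 3, 2.5 | 10, 1 | 10, 9 |
|---|---|---|---|---|
| Eq. (5) | 0.78 | 0.010 | 5.1 | 0.0054 |
| Ref. [2] | 0.8 | 0.0092 | 4.6 | 0.0052 |

The $ZZ$ channel, which is below 1% of our total at $M_N=1$ TeV, agrees less well. At 3 and 10 TeV we find 0.04 and 0.35 fb against their 0.03 and 0.28 fb, the last of which includes a muon veto.

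Table 4 gives the full rates. Ref. [2] kept only the channels in the columns $\sigma_s$ and $WW+ZZ$. At 10 TeV the total for electron mixing exceeds their sum by factors from 8.7 at $M_N=1$ TeV to 3.4 at 5 TeV.

**Table 4.** Cross sections in fb per unit mixing. "Light" is the non-beam flavour among $e$ and $\mu$. "Other" contains the remaining terms with a massive propagator.

| Beams, $\sqrt s$ (TeV) | $M_N$ (TeV) | $\sigma_s$ | $WW+ZZ$ | Other | $\sigma^\gamma$, light | $\sigma^\gamma$, $\tau$ | Total, light | Total, $\tau$ |
|---|---|---|---|---|---|---|---|---|
| $e^+e^-$, 5 | 0.5 | 1.9 | 6.3 | 1.6 | 131 | 93 | 141 | 103 |
| | 1 | 1.8 | 4.4 | 1.1 | 64 | 47 | 72 | 55 |
| $\mu^+\mu^-$, 3 | 1 | 4.6 | 1.7 | 0.4 | 11.6 | 9.4 | 18 | 16 |
| $\mu^+\mu^-$, 4 | 2 | 1.9 | 0.9 | 0.2 | 3.7 | 3.2 | 6.8 | 6.2 |
| $\mu^+\mu^-$, 10 | 1 | 0.48 | 10.8 | 2.8 | 84 | 64 | 98 | 78 |
| | 2 | 0.46 | 7.5 | 1.9 | 38 | 31 | 48 | 41 |
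| | 3.3 | 0.41 | 4.3 | 1.1 | 15 | 13 | 21 | 19 |
| | 5 | 0.31 | 1.8 | 0.4 | 4.6 | 4.0 | 7.1 | 6.6 |

Radiative corrections are not included, and power corrections will be largest at $M_N=0.5$ TeV. We have omitted beamstrahlung photons and annihilation into three bodies such as $NlW$ [6], which supply further events. We also omit the contribution of real muon decay, which is limited by the beam size [14] and is neglected in Ref. [2] as well.

Two earlier searches are relevant. Li, Yao and Yuan [8] require the associated lepton to be central with $p_T>50$ GeV and look for same-sign pairs. They reach a mixing of $3\times10^{-4}$ at 10 TeV, but their signal is absent for a Dirac NHL. The Dirac search [2] requires exactly one charged lepton with $|\eta|<\eta_c=2.5$ and $p_T>20$ GeV, then a central $W$ and an $lW$ mass window.

A photon–$W$ event passes the Dirac selection whenever the associated lepton and the scattered muon are lost. This final state appears among the backgrounds of Ref. [2], but not in its signal. We now compute its rate.

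The associated lepton has energy $y\bar z\sqrt s/2$. For nearly real photons it is therefore lost when $r_\perp<r_c=y\bar z\sqrt s/(2\cosh\eta_c)$. Equation (13) with $m_l=0$ then gives

$$h_T=P\Big[\ln\frac{r_c^2}{z\bar zQ^2}-1\Big],\qquad h_0=2z\bar z,$$

for $z\bar zQ^2\ll r_c^2$. Larger virtualities, where the muon veto also acts, contribute no large logarithm. Integrating from $Q_0^2$,

$$\sigma^{\rm lost}=\sigma_0\Big(\frac{\alpha}{2\pi}\Big)^2\Big\langle(1+\bar y^2)P\Big(\frac{\lambda_c^2}{2}-\lambda_c\Big)+(8z\bar z-2P)\,\bar y\,\lambda_c+O(1)\Big\rangle .\tag{17}$$

Here $\lambda_c=L_c+\ln(\bar y\bar z/z)$ and $L_c=\ln[s/(4m_\mu^2\cosh^2\eta_c)]$.

For $\sqrt s=10$ TeV and $M_N=1$ TeV, the average equals $1.340L_c^2-5.7L_c+O(1)$ with $L_c=17.9$. This gives $\sigma^{\rm lost}\simeq48$ fb, more than half of the photon term. Leptons that fail only the $p_T$ threshold would add to it.

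In these events the NHL moves close to the beam axis with rapidity $y_N=\ln(yz/\sqrt\chi)$. Its decay products have $\eta\simeq y_N\pm\eta^*$, and their distribution is linear in $\cos\theta^*=\tanh\eta^*$. Both are therefore central with probability $\tanh(\eta_c-|y_N|)$, whatever the polarization. Averaged with the leading-logarithmic weight, this acceptance is 0.87.

The selected signal from the new region is then

$$48\ {\rm fb}\times\tfrac12\times0.87\simeq21\ {\rm fb}\tag{18}$$

per unit $ee_{mix}$. The entire signal of Ref. [2] at this point is 5.1 fb, before its central $W$ requirement.

The selection has not changed, so neither has the background. A counting limit on the mixing is inversely proportional to the signal rate, and **the limit from this selection improves by a factor of about five**. We have not evaluated the further optimization cuts of Ref. [2].

Finally, let $\Theta=ee_{mix}+\mu\mu_{mix}+\tau\tau_{mix}$. In every row of Table 4, $\sigma_\tau$ is the smallest of the three coefficients in Eq. (1). For any flavour pattern, therefore,

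$$\sigma\ge\Theta\,\sigma_\tau .\tag{19}$$

Table 5 applies the criterion of Ref. [1], 100 events before branching ratios and cuts, to this least favourable case. Like the limits of Ref. [1], these are event counts and not the result of a background study. For comparison, indirect bounds on $ee_{mix}$ and $\tau\tau_{mix}$ are about $(2\text{–}3)\times10^{-3}$ [15].

**Table 5.** Total mixing $\Theta$ that ensures 100 events for every flavour pattern.

| Collider | $M_N$ (TeV) | Channel of [1] | Channels of [2] | This work |
|---|---|---|---|---|
| $e^+e^-$, 5 TeV, 1 ab$^{-1}$ | 0.5 | $5\cdot10^{-2}$ | $1.2\cdot10^{-2}$ | $1.0\cdot10^{-3}$ |
| | 1 | $5\cdot10^{-2}$ | $1.6\cdot10^{-2}$ | $1.8\cdot10^{-3}$ |
| $\mu^+\mu^-$, 4 TeV, 1 ab$^{-1}$ | 2 | $5\cdot10^{-2}$ | $3.5\cdot10^{-2}$ | $1.6\cdot10^{-2}$ |
| $\mu^+\mu^-$, 10 TeV, 10 ab$^{-1}$ | 1 | $2\cdot10^{-2}$ | $8.8\cdot10^{-4}$ | $1.3\cdot10^{-4}$ |
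| | 2 | $2\cdot10^{-2}$ | $1.3\cdot10^{-3}$ | $2.4\cdot10^{-4}$ |
| | 3.3 | $2\cdot10^{-2}$ | $2.1\cdot10^{-3}$ | $5.4\cdot10^{-4}$ |
| | 5 | $3\cdot10^{-2}$ | $4.8\cdot10^{-3}$ | $1.5\cdot10^{-3}$ |

## 4. Conclusions

We have obtained the complete leading-power fusion cross section for an NHL that mixes with a flavour other than that of the beam. It reproduces published simulations of $WW$ fusion. It is dominated by photon–$W$ fusion, much of it in a collinear region that the earlier searches cut away or left out of the signal.

At a 10 TeV muon collider and $M_N=1$ TeV, this region multiplies the signal in the basic selection of the existing Dirac search by about five. On the criterion of Ref. [1], the same machine probes a total mixing of $1.3\times10^{-4}$ for every flavour pattern, including pure tau mixing. A detector study with cuts tuned to this signal is needed to turn that estimate into an exclusion limit.
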